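# Highest weight theory of continuum Kac–Moody algebras and continuum quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop the highest weight theory of the continuum Kac–Moody algebras of Appel, Sala and Schiffmann, for arbitrary highest weights. We prove that the maximal submodule of a Verma module is generated by local relations. In particular, in the absence of circle generators, a Verma module is simple if and only if its highest weight, regarded as a measure, has full support. We express the character of every simple highest weight module through ordinary Kac–Moody characters attached to germs. For integrable modules the formula is a sum over a germ Weyl group, and it specializes exactly to the Weyl–Kac formula of every subdivision adapted to the weight, however coarse. This gives a gluing formula for the integrable characters of all symmetric Kac–Moody algebras. Finally, we show that every simple highest weight module deforms flatly to the continuum quantum group.

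## 1. Introduction

The continuum Kac–Moody algebra $\mathfrak g_X$ of Appel, Sala and Schiffmann [ASS] has Chevalley generators indexed by the intervals of a one-dimensional space $X$. It is a colimit of Borcherds–Kac–Moody algebras $\mathfrak g_S$, indexed by finite subdivisions $S$ of $X$. Appel and Sala quantized it in [AS], extending the quantum groups of the line and the circle of [SS1]. Both [ASS] and [AS] pose the problem of finding a highest weight theory, a continuum Weyl group and character formulas, in the classical and in the quantum setting. The motivating example is the Fock space of [SS2].

The usual theory does not pass to the colimit. The Weyl vector of $\mathfrak g_S$ diverges as $S$ is refined, and weight spaces become infinite-dimensional. Proper submodules of Verma modules need not contain singular vectors. Moreover, the simple module $L(\lambda)$ need not contain the simple modules of the algebras $\mathfrak g_S$, because a refinement can destroy a relation.

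In this paper, we determine which relations survive, and we deduce character formulas for all highest weights. For this introduction we leave out the extra generators attached to circles in $X$. They are included in the body of the paper.

### The continuum Verma module

A highest weight $\lambda$ is a finitely additive complex measure on the intervals of $X$. We call an interval *flat* if $\lambda$ vanishes on all its subintervals, *tame* if $\lambda$ restricts to a finite sum of point masses on it, and *wild* otherwise. A point mass sits immediately to the left or to the right of a point.

**Theorem A** (cf. Theorem 4.1 and Corollary 4.2). *The module $L(\lambda)$ is parabolically induced from the simple module of the subalgebra generated by the tame intervals. In particular, the Verma module $M(\lambda)$ is simple if and only if no interval is flat.*

Thus no integrality condition and no critical level appear in the criterion. The proof uses infinitely many jumps of $\lambda$ to differentiate the contravariant form with respect to the highest weight. It builds on the classical computation of the leading term of that form [Sh]. For $\mathfrak{sl}(\infty)$, tame weights occur, under the name *locally constant*, in the work of Penkov and Petukhov on annihilators [PP]. Category $\mathcal O$ for discretely ordered Borel subalgebras is studied in [Na, CP].

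### The germ algebra

By Theorem A, we may assume that $X$ is a finite graph and that $\lambda$ is a finite sum of point masses. Mark the vertices of $X$ and the support of $\lambda$. To a marked point we attach a Dynkin diagram, with one node for each germ of an edge at that point and an infinite leg at each of these nodes. A regular point gives $\mathfrak{sl}(\mathbb Z)$, and a trivalent point gives the diagram $T_{\infty,\infty,\infty}$. The *germ algebra* $\mathfrak g^\circ$ is the direct sum of the corresponding Kac–Moody algebras.

Each edge between marked points carries two legs. We glue them by Koike's universal characters $s_{[\mu,\nu]}$, and this turns the numerator of the simple $\mathfrak g^\circ$-character into a series $\mathcal N(\lambda)$ of symmetric functions.

**Theorem B** (cf. Theorem 5.4). *For any complex masses, the maximal submodule of $M(\lambda)$ is generated by the flat relations and by the relations of the simple $\mathfrak g^\circ$-module. The character of $L(\lambda)$ is $\mathcal N(\lambda)/\mathcal N(0)$.*

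For the line and the circle, all simple characters are therefore given by Kazhdan–Lusztig polynomials of symmetric groups.

### The Weyl–Kac formula

If $L(\lambda)$ is integrable, then $\mathcal N(\lambda)$ is an alternating sum over the Weyl group $W^\circ$ of $\mathfrak g^\circ$. This group plays the role of the continuum Weyl group.

For dominant weights and long edges, a formula of this shape was obtained by Motorin [Mo] in Deligne's categories, extending the affine case of Pakharev [Pa]. The dominant case of the character formula in Theorem B is essentially his. Stabilization and polynomiality of multiplicities for long chains were studied earlier in [BKLMS, KV, Vi, We]. Theorem B adds arbitrary weights and the survival of the relations in the continuum. Our next result removes the hypothesis that the edges are long.

**Theorem C** (cf. Theorem 6.1 and Corollary 6.2). *If $\lambda$ is dominant integral, then $\mathcal N(\lambda)/\mathcal N(0)$ specializes, in all degrees, to the character of the simple $\mathfrak g_S$-module for every subdivision $S$ containing the marked points.*

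Every symmetric Kac–Moody algebra is some $\mathfrak g_S$ with no interior points on its edges. Its Weyl–Kac numerator is therefore obtained by gluing local numerators along conjugate partitions.

### The continuum quantum group

**Theorem D** (cf. Theorem 7.2). *Every $L(\lambda)$ deforms flatly to the simple highest weight module of the continuum quantum group. The simplicity criterion and the character formulas hold for the deformed modules.*

A unit point mass gives, for every $X$, an analogue of the vacuum representation of [SS2].

### Future directions

At a branch point with masses that are not non-negative integers, our formula involves a simple character of an ordinary Kac–Moody algebra of indefinite type. We do not compute these characters; see [KT] for known cases. They cannot be avoided, since they occur inside $L(\lambda)$. We also work with formal $\hbar$ and use only the algebra structure of the quantum group. Tensor products of the deformed modules require a completion, which we do not study.

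### Outline

Section 2 collects standard facts on Borcherds–Kac–Moody algebras. Section 3 introduces continuum Kac–Moody algebras and their Verma modules. Theorems A, B, C and D are proved in Sections 4, 5, 6 and 7, respectively.

## 2. Borcherds–Kac–Moody algebras

In this section, we fix notation and state the results that we use. The base field is $\mathbb C$.

Let $I$ be a finite set of *nodes*. Equip $Q_I=\mathbb Z^I$ with a symmetric bilinear form such that $(i|i)\in\{0,2\}$ and $(i|j)\in\mathbb Z_{\le0}$ for $i\ne j$. A node is *real* if $(i|i)=2$, and *imaginary* otherwise. The algebra $\mathfrak g_I=\mathfrak n_I^-\oplus\mathfrak h_I\oplus\mathfrak n_I^+$ is generated by elements $e_i,f_i$ and the abelian algebra $\mathfrak h_I=\{h_\beta:\beta\in\mathbb C\otimes Q_I\}$, with relations
$$[h_\beta,e_i]=(\beta|i)e_i,\qquad [h_\beta,f_i]=-(\beta|i)f_i,\qquad [e_i,f_j]=\delta_{ij}h_i,$$
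and, whenever $i\neq j$ and either $i$ is real or $(i|j)=0$,
$$\operatorname{ad}(e_i)^{1-(i|j)}e_j=0=\operatorname{ad}(f_i)^{1-(i|j)}f_j .$$

A *weight* is an element $\lambda\in\operatorname{Hom}(Q_I,\mathbb C)$. Highest weight modules $V$ are graded by *depth* $\beta\in Q_I^+$, the highest weight vector $v$ having depth $0$. We put $\operatorname{ch}V=\sum\dim V_\beta\,e^{-\beta}$. Let $M_I(\lambda)$ be the Verma module and $\pi$ the coefficient of $v$. The maximal submodule and the simple quotient are
$$R_I(\lambda)=\{x:\pi(U(\mathfrak g_I)x)=0\},\qquad L_I(\lambda)=M_I(\lambda)/R_I(\lambda).$$
Set $\rho(i)=(i|i)/2$ and $D_I=\prod_{\beta>0}(1-e^{-\beta})^{\dim\mathfrak g_{I,\beta}}$, and define
$$D_I\operatorname{ch}L_I(\lambda)=\sum_\beta \mathsf c^I_\beta(\lambda)\,e^{-\beta},\qquad \omega_\lambda(\beta)=2(\lambda+\rho)(\beta)-(\beta|\beta).$$
The Weyl group acts on depths by $s_i\bullet\beta=\beta+\big((\lambda+\rho)(i)-(\beta|i)\big)\,i$.

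The following facts are in [GK], [Bo] and [Ka, §§2.2, 2.6, 9.8, 9.11, 10.2–10.4, 11.13].

- **(K1)** No non-zero graded ideal meets $\mathfrak h_I$ trivially. There is a unique invariant form with $(e_i|f_j)=\delta_{ij}$ and $(h_\beta|h_\gamma)=(\beta|\gamma)$. For $\beta\ne0$ it pairs $\mathfrak g_{I,\beta}$ perfectly with $\mathfrak g_{I,-\beta}$, and $[x,y]=(x|y)h_\beta$ on these spaces.
- **(K2)** If a highest weight module has a singular vector of depth $\beta$, or if $\mathsf c^I_\beta(\lambda)\ne0$, then $\omega_\lambda(\beta)=0$.
- **(K3)** For $J\subset I$, the part of $L_I(\lambda)$ with depth in $Q_J$ is $L_J(\lambda)$. Hence $\mathsf c^I_\beta=\mathsf c^J_\beta$ for $\beta\in Q_J$. If $i$ is real and $\lambda(i)\in\mathbb Z_{\ge0}$, then $\mathsf c^I_{s_i\bullet\beta}=-\mathsf c^I_\beta$.
- **(K4)** Call $\lambda$ *dominant* if $\lambda(i)\in\mathbb Z_{\ge0}$ for real $i$ and $\lambda(i)\in\mathbb R_{\ge0}$ for imaginary $i$. Then $R_I(\lambda)$ is generated by the $f_i^{\lambda(i)+1}v$ with $i$ real and the $f_iv$ with $\lambda(i)=0$. Moreover,
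$$D_I\operatorname{ch}L_I(\lambda)=\sum_{w,F}(-1)^{\ell(w)+|F|}e^{-w\bullet\Sigma F}.$$
Here $w$ runs over the Weyl group, $F$ runs over the sets of pairwise orthogonal imaginary nodes on which $\lambda$ vanishes, and $\Sigma F$ is the sum of the elements of $F$.

## 3. Continuum Kac–Moody algebras

In this section, we define the algebras and modules to be studied. We take the colimit description of [ASS] and [AS, §3.4] as our definition. Only the order of the points on an edge matters, so we allow arbitrary linear orders.

### 3.1. Ordered graphs

**Definition 3.1.** An *ordered graph* $X$ consists of:

1. a family of disjoint linearly ordered sets $T$, the *edges*, each with a least element $0_T$ and a greatest element $1_T\neq0_T$, its *ends*;
2. a set $C$ of *circles*;
3. a symmetric function $m$, with values in $\mathbb Z_{\ge0}$, on pairs of elements of $\partial X=\{\text{ends}\}\sqcup C$, such that $m(x,x)=0$ and $m(0_T,1_T)=0$.

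We call $X$ *finite* if it has finitely many edges and circles.

In the free abelian group on the circles and on symbols $\epsilon_p$, one for each point $p$ of an edge, an *interval* is an element $(a,b]=\epsilon_a-\epsilon_b$ with $a<b$ in one edge. Let $Q$ be the subgroup generated by intervals and circles. Write $\beta_p$ and $\beta_\kappa$ for the coordinates of $\beta\in Q$. Put $\beta[0_T]=\beta_{0_T}$, $\beta[1_T]=-\beta_{1_T}$ and $\beta[\kappa]=\beta_\kappa$. The *Euler form* is
$$(\beta|\gamma)=\sum_p\beta_p\gamma_p-\sum_{x,y\in\partial X}m(x,y)\,\beta[x]\,\gamma[y].\tag{3.1}$$

A *mesh* is a finite set $S$ of points and circles that contains both ends of every edge it meets. Its nodes are its circles, which are imaginary, and the intervals between consecutive points of $S$, which are real. They define an algebra $\mathfrak g_S$ as in Section 2.

**Lemma 3.2.** *Suppose that a new point $c$ splits a node $\gamma=(a,b]$ of $S$ into $\alpha=(a,c]$ and $\beta=(c,b]$. The assignment*
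$$e_\gamma\mapsto[e_\alpha,e_\beta],\qquad f_\gamma\mapsto[f_\beta,f_\alpha],$$
*with the other generators fixed, defines an embedding $\mathfrak g_S\to\mathfrak g_{S\cup\{c\}}$ preserving the invariant form. These embeddings and the inclusions of Levi subalgebras form a direct system.*

*Proof.* The relations other than the Serre relations are immediate. The images of $e_\gamma,f_\gamma$ are real root vectors, so they act locally nilpotently. The Serre relations then follow from $\mathfrak{sl}_2$-theory, since $[f_i,e_j]=0$ for $i\neq j$. Injectivity and compatibility with the form follow from (K1). On each edge the maps are the standard embeddings of the algebras $\mathfrak{sl}(S\cap T)$, so they are compatible with each other. ∎

We set $\mathfrak g_X=\operatorname{colim}_S\mathfrak g_S=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$.

**Example 3.3.** Take a vertex space in the sense of [AS] whose charts have finitely many branches. Cut it into arcs with distinct endpoints, along a discrete set containing the critical points. The arcs are the edges, each ordered as $[0,1]$. Put $m(1_T,0_{T'})=1$ when $T'$ continues $T$ along a branch, and $m=0$ on the other pairs of ends. Let $C$ be the set of intervals homeomorphic to $S^1$, paired through their characteristic functions. Then (3.1) is the Euler form of [AS].

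In [AS], $h_\kappa$ is further identified with the sum of the coroots of the arcs of $\kappa$. This is a central quotient, so it only restricts the allowed highest weights. The choice $C=\emptyset$ gives the subalgebra generated by arcs, for instance $\mathfrak{sl}(S^1)$.

### 3.2. Verma modules

Fix $\lambda\in\operatorname{Hom}(Q,\mathbb C)$, and choose numbers $\lambda_p$ with $\lambda((a,b])=\lambda_a-\lambda_b$. The Verma module is $M(\lambda)=\bigcup_SM_S(\lambda)$. Put
$$R(\lambda)=\{x:\pi(U(\mathfrak g_X)x)=0\},\qquad L(\lambda)=M(\lambda)/R(\lambda).$$
The module $L(\lambda)$ is simple: given a non-zero vector, an operator that raises a homogeneous component of maximal depth to $v$ kills the other components. By definition,
$$x\in M_S(\lambda)\text{ lies in }R(\lambda)\iff x\in R_{S'}(\lambda)\text{ for all }S'\supseteq S.\tag{3.2}$$

We write $L(\lambda)[S]=U(\mathfrak g_S)v\subset L(\lambda)$. These subspaces exhaust $L(\lambda)$, and by the *character* of $L(\lambda)$ we mean the characters of a cofinal family of them. The surjection $L(\lambda)[S]\to L_S(\lambda)$ need not be injective. For instance, if $a<c<b$ are such that $a,b$ are consecutive in $S$ and $\lambda_a=\lambda_b\ne\lambda_c$, then $f_{(a,b]}v$ lies in $R_S(\lambda)$ but not in $R(\lambda)$.

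**Remark 3.4.** Suppose that the edges are densely ordered and $C=\emptyset$. Then $\rho_S(\beta)\to\infty$ under refinement, for every depth $\beta\neq0$. By (K2), no highest weight module has a singular vector of non-zero depth.

A set $J$ of nodes of a mesh defines a finite ordered graph $X_J$, which we call a *subgraph*. Its edges are the sets $[a,b]$ with $(a,b]\in J$, its circles are those in $J$, and $m$ is chosen so that the Euler form is the restriction of (3.1). By (K3), $U(\mathfrak g_{X_J})v\subset L(\lambda)$ is the simple $\mathfrak g_{X_J}$-module of highest weight $\lambda$.

## 4. Wild intervals

In this section, we show that no relation crosses a wild interval.

An interval $(a,b]$ is *flat* if $p\mapsto\lambda_p$ is constant on $[a,b]$. It is *tame* if $[a,b]$ is a finite union of convex sets on which this function is constant, and *wild* otherwise. A concatenation of intervals is tame if and only if each piece is tame. If $(a,b]$ is wild, then for every $d$ there are points
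$$a<c_1^0<c_1^1<\dots<c_d^0<c_d^1<b\quad\text{with}\quad\lambda_{c_k^0}\ne\lambda_{c_k^1}\ \text{ for all }k.\tag{4.1}$$

Let $\mathfrak g^t$ be the subalgebra generated by $\mathfrak h$ and by the generators attached to tame intervals and to circles. Let $\mathfrak w^\pm\subset\mathfrak n^\pm$ be the sum of the remaining root spaces. The decomposition $\mathfrak g_X=\mathfrak w^-\oplus\mathfrak g^t\oplus\mathfrak w^+$ induces on each $\mathfrak g_S$ the standard parabolic decomposition given by the set $J$ of circles and tame nodes of $S$. Put $L^t=U(\mathfrak g^t)v\subset L(\lambda)$.

**Theorem 4.1.** *The multiplication map $U(\mathfrak w^-)\otimes L^t\to L(\lambda)$ is bijective. In particular, for every mesh $S$,*
$$\operatorname{ch}L(\lambda)[S]=\operatorname{ch}\big(U(\mathfrak g_J)v\big)\prod_{\beta\in Q_S^+\setminus Q_J}(1-e^{-\beta})^{-\dim\mathfrak g_{S,\beta}}.$$

*Proof.* Surjectivity follows from the PBW theorem. Let $0\ne r\in U(\mathfrak w^-)\otimes L^t$ have PBW degree $d$ in the first factor, and let $\sigma\in\operatorname{Sym}^d(\mathfrak w^-)\otimes L^t$ be its symbol. For $y\in\mathfrak w^+$, let $\partial_y$ be the derivation of $\operatorname{Sym}(\mathfrak w^-)$ with $\partial_yx=(y|x)$. By (K1) and the definition of $L(\lambda)$, there are $y_1,\dots,y_d\in\mathfrak w^+$ and $z\in U(\mathfrak g^t\cap\mathfrak n^+)$ with
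$$A:=\pi(z\,\partial_{y_1}\cdots\partial_{y_d}\sigma)\ne0 .$$

Choose a mesh $S$ over which all these elements are defined. We may assume that $r$ lifts to a vector $\tilde r\in M_S(\lambda)$ which is a sum of terms $x_1\cdots x_nwv$, where $n\le d$, the $x_j\in\mathfrak w^-\cap\mathfrak g_S$ are homogeneous, and $w\in U(\mathfrak n_J^-)$. We must show that $\tilde r\notin R(\lambda)$.

The ideal $\mathfrak w^+\cap\mathfrak g_S$ of $\mathfrak n_S^+$ is generated by the $e_\gamma$ with $\gamma$ wild. By multilinearity we may thus assume that $y_k=\operatorname{ad}(u_k)e_{\gamma_k}$, where $u_k\in U(\mathfrak n_S^+)$ is homogeneous and $\gamma_k=(a_k,b_k]$ is a wild node.

*Step 1: new points.* By (4.1), we can choose $c_k^0,c_k^1$ in the interior of $\gamma_k$ with $\lambda_{c_k^0}\ne\lambda_{c_k^1}$, in such a way that the $k$th pair precedes the $l$th whenever $k<l$ and $\gamma_k=\gamma_l$. Add to $S$ one point $c_k$ from each pair.

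The resulting $2^d$ meshes have the same order type. Their algebras are therefore identified with a single algebra $\mathfrak g'\supset\mathfrak g_S$. On $\mathfrak g'$ the weight $\lambda$ becomes $\lambda'+\theta$, where $\lambda'$ does not depend on the choices and
$$\theta(\beta)=\sum_kt_k\beta_{c_k},\qquad t_k=\lambda_{c_k}.$$
We now treat $t_1,\dots,t_d$ as variables. Let $\mathfrak g'=\mathfrak w'^-\oplus\mathfrak l'\oplus\mathfrak w'^+$ be the parabolic decomposition given by $J$. Extend $\theta$ to a linear form on $\mathfrak g'$ that vanishes on the root spaces. It is a character of $\mathfrak l'$, because $\theta$ vanishes on $Q_S$.

Set
$$Y_k=\operatorname{ad}(u_k)\big(e_{(a_k,c_k]}\,e_{(c_k,b_k]}\big)\in U(\mathfrak w'^+).$$
By the Leibniz rule, $Y_k=\sum y_k'y_k''$ with $y_k',y_k''\in\mathfrak w'^+$ homogeneous and $\sum[y_k',y_k'']=y_k$. The $c_k$-coordinates of the weights of $y_k'$ and $y_k''$ are $-1$ and $+1$, respectively. Their $c_l$-coordinates vanish for $l\ne k$. Consider the polynomial
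$$\Phi(t_1,\dots,t_d)=\pi(z\,Y_1\cdots Y_d\,\tilde r),$$
computed in the Verma module of $\mathfrak g'$ with highest weight $\lambda'+\theta$.

*Step 2: $\Phi$ has degree at most $d$, with homogeneous part of degree $d$ equal to $(-1)^dA\,t_1\cdots t_d$.* For any $\xi_1,\dots,\xi_n\in\mathfrak g'$, we have
$$\pi(z\,\xi_1\cdots\xi_n\,wv)=\pi(zwv)\,\theta(\xi_1)\cdots\theta(\xi_n)+(\text{terms of degree}<n\text{ in }t).\tag{4.2}$$
Indeed, we may replace $\xi_1\cdots\xi_n$ by its projection to $U(\mathfrak l')$ along $\mathfrak w'^-U(\mathfrak g')+U(\mathfrak g')\mathfrak w'^+$. This projection has degree at most $n$, and its symbol of degree $n$ is the product of the $\mathfrak l'$-components of the $\xi_j$. An element $\eta\in\mathfrak l'$ acts on $U(\mathfrak l')v$ by $\theta(\eta)$ plus an operator independent of $t$. This proves (4.2).

Since $\mathfrak w'^+$ kills $wv$,
$$Y_1\cdots Y_d\,x_1\cdots x_n\,wv=\operatorname{ad}(Y_1\cdots Y_d)(x_1\cdots x_n)\,wv .$$
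The right-hand side is a sum of terms $\xi_1\cdots\xi_nwv$. They are obtained by distributing the $2d$ factors $y_k',y_k''$ among the $x_j$ and bracketing $x_j$ with the factors it receives. By (4.2), $\deg\Phi\le d$. A term contributes in degree $d$ only if $n=d$ and every $\xi_j$ has weight zero.

In such a term, $y_k'$ and $y_k''$ must go to the same $x_j$, as one sees from the $c_k$-coordinate. Every $x_j$ must also receive some factor. Hence each $x_j$ receives exactly one pair. By (K1),
$$\sum\theta\big([y_k',[y_k'',x_j]]\big)=-t_k\sum\big([y_k',y_k'']\,\big|\,x_j\big)=-t_k\,(y_k|x_j).$$
Summing over the bijections between the pairs and the $x_j$ proves the claim.

*Step 3: conclusion.* Take the alternating sum of the values of $\Phi$ at the $2^d$ choices of points. It kills every monomial that misses a variable. By Step 2, it equals
$$\pm A\prod_k(\lambda_{c_k^1}-\lambda_{c_k^0})\ne0 .$$
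So $\Phi\ne0$ for some choice, and $\tilde r\notin R(\lambda)$. ∎

**Corollary 4.2.** *Suppose that the edges are densely ordered. Then $M(\lambda)$ is simple if and only if no interval is flat and the Verma module of highest weight $\lambda$ over the subalgebra generated by the circles is simple. In particular, if $C=\emptyset$, then $M(\lambda)$ is simple if and only if no interval is flat.*

*Proof.* If $\alpha$ is flat, then $f_\alpha v\in R(\lambda)$ by (3.2) and (K3). If no interval is flat, then by density every interval is wild, and Theorem 4.1 applies with $\mathfrak g^t$ generated by $\mathfrak h$ and the circles. ∎

For example, a non-zero complex multiple of Lebesgue measure gives a simple Verma module of $\mathfrak{sl}(\mathbb R)$ and of $\mathfrak{sl}(S^1)$.

## 5. Tame weights

In this section, we determine $L^t$. The algebra $\mathfrak g^t$ is the directed union of the algebras $\mathfrak h+\mathfrak g_{X_J}$, where $X_J$ runs over the subgraphs whose intervals are all tame. We may therefore assume that $X$ is finite and that all its intervals are tame.

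### 5.1. The germ algebra

Partition the edges into finitely many convex sets, called *blocks*, on which $p\mapsto\lambda_p$ is constant. We require that each block is either a single point or infinite, and that each end is a block. The letter $P$ always denotes an infinite block.

A *wall* is a pair of consecutive blocks of an edge. Let $K$ be the set of walls and circles. For a wall $k$, extend $\beta\mapsto\beta[k]$ additively from intervals, where it is $1$ if the interval crosses $k$ and $0$ otherwise. We set
$$\deg\beta=\sum_{k\in K}\beta[k].$$
We have $\lambda(\beta)=\sum_k\lambda[k]\beta[k]$ for certain numbers $\lambda[k]$, the *masses*. Put $\|\lambda\|=\max_k|\lambda[k]|$.

A mesh $S$ is *adapted* if it contains all circles and all one-point blocks. Put $N_P=|S\cap P|$. Suppose that all $N_P\ge1$. Then the nodes of $S$ are the elements of $K$ and the *inner nodes*, which lie inside an infinite block.

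For a given $P$, write $N=N_P$. Let $p_1<\dots<p_N$ be the points of $S\cap P$, and let $p_0,p_{N+1}$ be their outer neighbours in $S$. Put $\alpha_j=(p_j,p_{j+1}]$. Thus $\alpha_0$ and $\alpha_N$ are the left and right walls $k_P^-$ and $k_P^+$ of $P$.

If all $N_P\ge2n+2$, let $J(S,n)$ consist of $K$ and, for every $P$, of the nodes
$$\alpha_1,\dots,\alpha_n\quad\text{and}\quad\alpha_{N-n},\dots,\alpha_{N-1}.$$
Its Cartan matrix does not depend on $S$.

**Definition 5.1.** The *germ diagram* is the union over $n$ of the diagrams $J(S,n)$. It is obtained from $K$ by attaching, for every $P$, one infinite leg to $k_P^-$ and one to $k_P^+$. We denote its algebra, root lattice and Weyl group by $\mathfrak g^\circ$, $Q^\circ$ and $W^\circ$.

The weight $\lambda$ defines a weight of $\mathfrak g^\circ$, equal to $\lambda[k]$ on $k\in K$ and to zero on the legs. By (K3), the numbers $\mathsf c^\circ_\beta(\lambda)$ are well defined for $\beta\in Q^{\circ,+}$.

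Call $\beta\in Q^{\circ,+}$ *admissible* if $(\beta|j)\le0$ for every node $j$ on a leg. The coefficients of $\beta$ along a leg, starting from its wall, then form a convex sequence that is eventually zero. Their successive differences form a partition. We obtain partitions $\mu_P$ of $\beta[k_P^-]$ and $\nu_P$ of $\beta[k_P^+]$. In particular, there are finitely many admissible elements of each degree.

### 5.2. Universal characters

For each $P$, let $\Lambda_P=\mathbb C[\mathsf p_n:n\in\mathbb Z\setminus\{0\}]$. We regard it as the ring of symmetric functions in two alphabets $x$ and $\bar x$, with power sums $\mathsf p_n$ and $\mathsf p_{-n}$ for $n>0$. Koike's universal character is
$$s_{[\mu,\nu]}=\sum_\zeta(-1)^{|\zeta|}s_{\mu/\zeta}(x)\,s_{\nu/\zeta'}(\bar x),\tag{5.1}$$
where $\zeta'$ is the conjugate partition. For $N\ge\ell(\mu)+\ell(\nu)$, the substitution $\mathsf p_n\mapsto x_1^n+\dots+x_N^n$ turns it into the simple $GL_N$-character of highest weight $(\mu_1,\mu_2,\dots,0,\dots,-\nu_2,-\nu_1)$ [Ko].

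In the ring $\big(\bigotimes_P\Lambda_P\big)[[z_k:k\in K]]$, we define
$$\mathcal N(\lambda)=\sum_{\beta\text{ admissible}}\mathsf c^\circ_\beta(\lambda)\,\mathsf S_\beta,\qquad \mathsf S_\beta=\prod_kz_k^{\beta[k]}\prod_Ps_{[\mu_P,\nu_P]}.\tag{5.2}$$
The series $\mathcal N(0)$ is formed with the same blocks. It has constant term $1$.

For an adapted mesh $S$, let $\operatorname{ev}_S$ substitute $\sum_{p\in S\cap P}x_p^n$ for $\mathsf p_n\in\Lambda_P$. We compare the result with characters through the injective identification
$$e^{-\beta}=\prod_kz_k^{\beta[k]}\prod_P\prod_{p\in P}x_p^{-\beta_p}.$$
Write $D_S=D_S^0D_S^+$, separating the roots of degree zero from those of positive degree.

### 5.3. Local relations

For $d\ge1$, we call an adapted mesh *$d$-fine* if $N_P\ge2d^2+\|\lambda\|d+2$ for all $P$. In particular, $J(S,d)$ is then defined.

**Lemma 5.2.** *Let $S$ be $d$-fine. Suppose that $\beta\in Q_S^+$ satisfies $\deg\beta\le d$, $\omega_\lambda(\beta)=0$, and $(\beta|\alpha)\le0$ for all inner nodes $\alpha$. Then $\beta$ is supported on $J(S,d)$.*

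*Proof.* Fix $P$, and let $b_j$ be the coefficient of $\alpha_j$ in $\beta$. The sequence $b_0,\dots,b_N$ is non-negative and convex, and $\beta_{p_j}=b_j-b_{j-1}$. Hence $\sum_{p\in P}|\beta_p|\le b_0+b_N$.

At a one-point block, $|\beta_p|$ is likewise at most the sum of the multiplicities of the adjacent walls. So $\sum_p|\beta_p|\le2d$, and $(\beta|\beta)\le4d^2$ by (3.1). Now $\omega_\lambda(\beta)=0$ gives
$$(N+1)\min_jb_j\le\rho(\beta)\le2d^2+\|\lambda\|d .$$
Therefore $\min_jb_j=0$. By convexity, the sequence decreases strictly from each end until it reaches $0$, and it vanishes in between. Thus $b_j=0$ for $d\le j\le N-d$. ∎

**Lemma 5.3.** *If $J=J(S,n)$ is defined, then $R_J(\lambda)\subset R(\lambda)$.*

*Proof.* Fix $S''\supseteq S$. For $S\subseteq S'\subseteq S''$, put
$$V(S')=U(\mathfrak g_{J(S',n)})v\subset L_{S''}(\lambda).$$
By (3.2), it suffices to show that $V(S)$ is a simple $\mathfrak g_J$-module. The module $V(S'')$ is simple by (K3). It is therefore enough to show that $V(S')$ is simple whenever $V(S'\cup\{c\})$ is.

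The point $c$ lies in an infinite block $P$ and splits a node $\alpha_k$ of $S'$. If $n<k<N-n$, the two modules coincide. Suppose that $k\le n$; the case $k\ge N-n$ is symmetric. Number the new nodes $\alpha'_0,\dots,\alpha'_{N+1}$, so that
$$\alpha_j=\alpha'_j\quad(j<k),\qquad \alpha_k=\alpha_k'+\alpha'_{k+1},\qquad\alpha_j=\alpha'_{j+1}\quad(j>k).$$

The algebra $\mathfrak{sl}(S''\cap P)$ kills $v$ and acts locally finitely on $L_{S''}(\lambda)$. So, for each inner node $\alpha'_j$, the operator
$$\Theta_j=\exp(e_{\alpha'_j})\exp(-f_{\alpha'_j})\exp(e_{\alpha'_j})$$
is defined and fixes $v$. Put
$$\Theta=\Theta_{k+1}\Theta_{k+2}\cdots\Theta_{n+1}.\tag{5.3}$$
For $0\le j\le n$, conjugation by $\Theta$ sends the generators of $\alpha_j'$ to those of $\alpha_j$, up to sign. It fixes the generators of all other nodes of $J(S'\cup\{c\},n)$. Indeed, since $N\ge2n+2$, these nodes are orthogonal to $\alpha'_{k+1},\dots,\alpha'_{n+1}$.

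Thus $\Theta$ maps $V(S'\cup\{c\})$ onto $V(S')$, compatibly with an isomorphism of the acting algebras. ∎

**Theorem 5.4.** *Let $S$ be $d$-fine. The following hold in degrees at most $d$.*

1. *Both $R_S(\lambda)$ and $R(\lambda)\cap M_S(\lambda)$ coincide with the submodule generated by $R_{J(S,d)}(\lambda)$ and the vectors $f_\alpha v$, with $\alpha$ an inner node. In particular, $L(\lambda)[S]=L_S(\lambda)$.*
2. *We have $D_S^+=\operatorname{ev}_S\mathcal N(0)$ and*
$$\operatorname{ch}L(\lambda)[S]=\operatorname{ev}_S\frac{\mathcal N(\lambda)}{\mathcal N(0)}.$$

*Proof.* (1) Put $J=J(S,d)$, and let $V$ be the quotient of $M_S(\lambda)$ by the stated submodule. Inner nodes are flat. Together with Lemma 5.3, this gives surjections $V\to L(\lambda)[S]\to L_S(\lambda)$.

Suppose that the composite has a non-zero kernel in degree at most $d$. A homogeneous kernel vector of minimal height in these degrees is singular. Let $\beta$ be its depth. By (K2), $\omega_\lambda(\beta)=0$. Since $V$ is integrable for the inner nodes, $(\beta|\alpha)\le0$ for each of them. By Lemma 5.2, $\beta\in Q_J$. But the part of $V$ with depth in $Q_J$ is $L_J(\lambda)$, and it injects into $L_S(\lambda)$. This is a contradiction.

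(2) By (K3), the coefficients $\mathsf c^S_\beta(\lambda)$ are antisymmetric under the finite group generated by the inner reflections. Weyl's character formula therefore gives
$$D_S^+\operatorname{ch}L_S(\lambda)=\sum_\beta\mathsf c^S_\beta(\lambda)\,\chi_\beta .$$
Here $\beta$ runs over the elements with $(\beta|\alpha)\le0$ for all inner nodes, and $\chi_\beta$ is the simple character of $\prod_PGL_{N_P}$ with highest term $e^{-\beta}$.

By (K2) and Lemma 5.2, only elements supported on $J$ contribute in degrees at most $d$. These are exactly the admissible elements of $Q^{\circ,+}$ of such degrees. For them, $\mathsf c^S_\beta=\mathsf c^\circ_\beta$ by (K3), and $\chi_\beta=\operatorname{ev}_S\mathsf S_\beta$ because $N_P\ge2d$. Hence
$$D_S^+\operatorname{ch}L_S(\lambda)=\operatorname{ev}_S\mathcal N(\lambda)$$
in degrees at most $d$. The case $\lambda=0$ gives the denominator, and (1) completes the proof. ∎

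Theorems 4.1 and 5.4 together give the character of $L(\lambda)$ for every $X$ and every $\lambda$. They also give a presentation.

**Corollary 5.5.** *For any ordered graph and any weight, $R(\lambda)$ is generated by the vectors $f_\alpha v$ with $\alpha$ flat, together with the spaces $R_{J(S,n)}(\lambda)$ attached to the tame subgraphs.*

*Proof.* By Theorem 4.1, $R(\lambda)$ is generated by its intersection with $U(\mathfrak g^t)v$. Any vector in this intersection comes from a tame subgraph, and has degree at most $d$ in some $d$-fine mesh of it. Apply Theorem 5.4(1). ∎

**Remark 5.6.** In the situation of Example 3.3, we can take the blocks to be finitely many marked points and the open arcs between them. The walls are then the germs of arcs at the marked points. If $C=\emptyset$, the germ diagram is a disjoint union over the marked points, and $\mathsf c_\beta^\circ(\lambda)$ is the product of the corresponding local coefficients.

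At a regular point the diagram is $A_\infty^\infty$. The local coefficient is then computed in some $\mathfrak{sl}_n$, so it is given by Kazhdan–Lusztig theory for arbitrary complex masses [Hu, §§8.4, 13.13]. At any point whose masses are non-negative integers, it is given by (K4).

## 6. The Weyl–Kac formula

In this section, we show that for dominant weights the character formula needs no fineness assumption.

Let $X$ be finite. Call $\lambda$ *dominant* if $\lambda(\alpha)\in\mathbb Z_{\ge0}$ for all intervals $\alpha$ and $\lambda(\kappa)\in\mathbb R_{\ge0}$ for all circles $\kappa$. By $\mathfrak{sl}_2$-theory, the first condition is necessary for integrability of $L(\lambda)$. It forces $p\mapsto\lambda_p$ to be monotone with finitely many values on each edge, so all intervals are tame. By (K4),
$$\mathcal N(\lambda)=\sum(-1)^{\ell(w)+|F|}\,\mathsf S_{w\bullet\Sigma F},\tag{6.1}$$
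summed over the pairs $(w,F)$ with $w\in W^\circ$ and $w\bullet\Sigma F$ admissible. If $C=\emptyset$, then $F=\emptyset$.

**Theorem 6.1.** *Let $\lambda$ be dominant, and let $S$ be any adapted mesh, with arbitrary $N_P\ge0$. Then $L(\lambda)[S]=L_S(\lambda)$, and in all degrees*
$$D_S^+=\operatorname{ev}_S\mathcal N(0),\qquad \operatorname{ch}L_S(\lambda)=\operatorname{ev}_S\frac{\mathcal N(\lambda)}{\mathcal N(0)} .$$

*Proof.* A real node of $S$ is a real root of every finer mesh. So the generators of $R_S(\lambda)$ listed in (K4) vanish in every $L_{S'}(\lambda)$. By (3.2), $L(\lambda)[S]=L_S(\lambda)$.

For the formulas, we show that $D_S^0\operatorname{ev}_S\mathcal N(\lambda)$ has the properties that characterize the Weyl–Kac numerator.

*Step 1: support.* For a monomial $g\in\Lambda_P$ in the power sums, let $|g|^+$ and $|g|^-$ be its degrees in $x$ and in $\bar x$. Let $\mathcal R$ be the ring of series all of whose monomials $\prod z_k^{d_k}\prod g_P$ satisfy
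$$d_{k_P^-}-|g_P|^+=d_{k_P^+}-|g_P|^-\ge0\qquad\text{for all }P .$$
By (5.1), $\mathcal N(\lambda)\in\mathcal R$.

For any adapted $S$, every monomial of $\operatorname{ev}_SG$ with $G\in\mathcal R$ has the form $e^{-\beta}$ with $\beta\in Q_S^+$. Indeed, the equality above guarantees that the monomial is $e^{-\beta}$ for some $\beta\in Q_S$. The inequality makes the coefficients of the inner nodes non-negative.

The ring $\mathcal R$ is stable under the operations $\psi^r$ given by $z_k\mapsto z_k^r$ and $\mathsf p_n\mapsto\mathsf p_{rn}$. So there is a unique $\mathcal U\in\mathcal R$ without constant term such that
$$\mathcal N(0)=\exp\Big(-\sum_{r\ge1}\psi^r\mathcal U/r\Big).$$
We can now define numbers $\mathsf r_\beta,\mathsf w_\beta,\tilde{\mathsf c}_\beta$, vanishing outside $Q_S^+$, by
$$D_S^0\operatorname{ev}_S\mathcal N(0)=\prod_{\beta>0}(1-e^{-\beta})^{\mathsf r_\beta},\qquad \operatorname{ev}_S\frac{\mathcal N(\lambda)}{\mathcal N(0)}=\sum\mathsf w_\beta e^{-\beta},$$
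$$D_S^0\operatorname{ev}_S\mathcal N(\lambda)=\sum\tilde{\mathsf c}_\beta e^{-\beta}.$$
In positive degree, $\mathsf r_\beta$ is the coefficient of $e^{-\beta}$ in $\operatorname{ev}_S\mathcal U$.

*Step 2: antisymmetry.* Let $S'\supseteq S$ have $M_P$ additional points in $P$. For $G\in\mathcal R$ and $\beta\in Q_S$, the coefficient of $e^{-\beta}$ in $\operatorname{ev}_{S'}G$ is a polynomial in $\mathbf M=(M_P)$, for all $M_P\ge0$. To see this, expand a product of power sums and keep the terms in which the new variables cancel. Grouping the factors according to the new variable they use, these terms are counted by falling factorials of the $M_P$.

By Theorem 5.4, it follows that $\mathsf r_\beta$ and $\mathsf w_\beta$ are the values at $\mathbf M=0$ of polynomials that equal $\dim\mathfrak g_{S',\beta}$ and $\dim L_{S'}(\lambda)_\beta$ when all $M_P$ are large. For $\mathsf r_\beta$ in degree zero, the polynomial is constant. Any linear identity among these dimensions that holds for all $S'$ therefore holds for the $\mathsf r_\beta$ and $\mathsf w_\beta$.

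Let $\gamma$ be a real node of $S$. It is a real root of each $\mathfrak g_{S'}$, so its reflection lies in the Weyl group of $\mathfrak g_{S'}$. Consequently:

- $\mathsf r_\gamma=1$, and $\mathsf r_{n\gamma}=0$ for $n\ge2$;
- $\mathsf r_\beta=\mathsf r_{\beta-(\beta|\gamma)\gamma}$ for $\beta\in Q_S^+\setminus\mathbb Z\gamma$;
- $\mathsf w_\beta=\mathsf w_{\beta+(\lambda(\gamma)-(\beta|\gamma))\gamma}$ for all $\beta\in Q_S$.

Separating the factor $1-e^{-\gamma}$, as in [Ka, §10.2], we obtain
$$\tilde{\mathsf c}_{s_\gamma\bullet\beta}=-\tilde{\mathsf c}_\beta .\tag{6.2}$$
If $\beta$ is supported on circles, the relevant dimensions do not depend on $S'$. In that case $\tilde{\mathsf c}_\beta=\mathsf c_\beta^S(\lambda)$.

*Step 3: the Casimir equation.* Let $\beta\in Q_S$, put $d_k=\beta[k]$, and for each $P$ put $\eta_j=-\beta_{p_j}$. Summation by parts along each block gives
$$2\rho(\beta)=2\sum_{k\text{ wall}}d_k+\sum_P\Big((N_P-1)(d_{k_P^-}+d_{k_P^+})-\sum_{j=1}^{N_P}(N_P+1-2j)\eta_j\Big).$$
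This remains true when $N_P=0$. In that case the two walls of $P$ belong to one node, and the term for $P$ corrects the double count. With (3.1), we get
$$\omega_\lambda(\beta)=\phi(\mathbf d,\mathbf N)-\sum_P\sum_j\eta_j(\eta_j+N_P+1-2j),$$
where $\phi$ depends only on $\mathbf d=(d_k)$ and $\mathbf N=(N_P)$, and is affine in $\mathbf N$.

The inner sum is the eigenvalue, on the $GL_N$-character of highest weight $\eta$, of the radial Casimir operator
$$\sum_j(x_j\partial_j)^2+\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(x_i\partial_i-x_j\partial_j).$$
Applying it to products of power sums shows that, for every $N\ge0$, it is induced by the operator $H(N)$ on $\Lambda_P$. Here, with the convention $\mathsf p_0=t$,
$$H(t)=\sum_{n,n'\neq0}nn'\,\mathsf p_{n+n'}\frac{\partial^2}{\partial\mathsf p_n\partial\mathsf p_{n'}}+\sum_{\pm}\sum_{n>0}n\sum_{j=0}^{n-1}\mathsf p_{\pm j}\,\mathsf p_{\pm(n-j)}\frac{\partial}{\partial\mathsf p_{\pm n}} .$$

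Let $\Omega(\mathbf t)$ act on the $z^{\mathbf d}$-component of $\mathcal R$ by $\phi(\mathbf d,\mathbf t)-\sum_PH_P(t_P)$. Let $\omega_\lambda$ also denote the operator that multiplies $e^{-\beta}$ by $\omega_\lambda(\beta)$. By Weyl's character formula, for every adapted $S$ and every $G\in\mathcal R$,
$$\omega_\lambda\big(D_S^0\operatorname{ev}_SG\big)=D_S^0\operatorname{ev}_S\big(\Omega(\mathbf N)G\big).\tag{6.3}$$

For $G=\mathcal N(\lambda)$ and a $d$-fine mesh, the left-hand side vanishes in degrees at most $d$, by (K2) and Theorem 5.4. In those degrees $\operatorname{ev}_S$ is injective on $\mathcal R$, since the power sums with $0<|n|\le d$ are algebraically independent in $N\ge2d$ variables. So $\Omega(\mathbf N)\mathcal N(\lambda)$ vanishes in degrees at most $d$ for all large $\mathbf N$. It is polynomial in $\mathbf N$, hence $\Omega(\mathbf t)\mathcal N(\lambda)=0$ identically.

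Applying (6.3) to our original mesh, we find that $\tilde{\mathsf c}_\beta\ne0$ implies $\omega_\lambda(\beta)=0$.

*Step 4: uniqueness.* Suppose that $\tilde{\mathsf c}_\beta\neq\mathsf c^S_\beta(\lambda)$, with $\beta=\sum b_i\,i$ of minimal height. By (6.2), (K3) and minimality, $(\lambda+\rho)(i)>(\beta|i)$ for every real node $i$. By Step 3 and (K2),
$$0=\omega_\lambda(\beta)=\sum_ib_i\big(2(\lambda+\rho)(i)-(\beta|i)\big).$$
The factor in parentheses is positive for real nodes and non-negative for circles. So $\beta$ is supported on circles, which contradicts Step 2.

Hence $D_S^0\operatorname{ev}_S\mathcal N(\lambda)=D_S\operatorname{ch}L_S(\lambda)$. The case $\lambda=0$ gives the denominator. ∎

We now apply the theorem to ordinary Kac–Moody algebras. Let $\Gamma$ be a finite Dynkin diagram of a symmetric generalized Cartan matrix, drawn with $-a_{ij}$ bonds between $i$ and $j$. At each node, divide the incident bonds into two groups, either of which may be empty.

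Replace the node $i$ by an edge $[0,1]$ with one group at each end, and let $m$ count the bonds. A mesh with $N_i$ interior points on this edge gives the diagram $\Gamma(\mathbf N)$, in which $i$ is stretched into a chain of $N_i+1$ nodes. Given a dominant weight $\lambda$ of $\Gamma$, place the mass $\lambda(i)$ at one end of the $i$th edge. We regard $\beta\in Q_\Gamma$ as an element of $Q_{\Gamma(\mathbf N)}$ that is constant along the chains.

**Corollary 6.2.**

1. *The root multiplicity of $\beta$ in $\mathfrak g_{\Gamma(\mathbf N)}$, and the multiplicity of depth $\beta$ in $L_{\Gamma(\mathbf N)}(\lambda)$, are polynomials in $\mathbf N$ for all $N_i\ge0$.*
2. *The Weyl–Kac numerator of $\Gamma$ satisfies*
$$\sum_{w\in W_\Gamma}(-1)^{\ell(w)}e^{-w\bullet0}=\sum_w(-1)^{\ell(w)}\prod_i(-e^{-i})^{|\mu_i|}.$$
*On the right, $w$ runs over the elements of $W^\circ$ such that $w\bullet0$ is admissible and its two partitions at every $i$ are conjugate: $\nu_i=\mu_i'$.*

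*Proof.* Part (1) follows from Theorem 6.1 and the polynomiality in Step 2. For (2), take $\mathbf N=0$. By (5.1), $s_{[\mu,\nu]}$ then evaluates to $(-1)^{|\mu|}\delta_{\nu,\mu'}$. ∎

**Example 6.3.** Let $X$ be a single edge $[0,1]$, with masses $A,B\in\mathbb Z_{\ge0}$ at its two ends. The germ diagram is $A_\infty\sqcup A_\infty$. Put $\mu^0=\nu^0=\emptyset$ and, for $i,j\ge1$, put $\mu^i=(A+1,1^{i-1})$ and $\nu^j=(B+1,1^{j-1})$. Then
$$\mathcal N(\lambda)=\sum_{i,j\ge0}(-1)^{i+j}z_1^{|\mu^i|}z_2^{|\nu^j|}s_{[\mu^i,\nu^j]} .$$
On the mesh $\{0,1\}$, only $(i,j)=(0,0)$ and $(i,j)=(B+1,A+1)$ survive. They give $1-(z_1z_2)^{A+B+1}$, the Weyl numerator of $\mathfrak{sl}_2$, although $W^\circ$ contains no reflection in the interval $(0,1]$.

## 7. Continuum quantum groups

In this section, we lift all the relations of $L(\lambda)$ to the quantum group. Put $q=e^{\hbar/2}$.

### 7.1. The direct system

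Let $U_\hbar\mathfrak g_S$ be the Drinfeld–Jimbo algebra over $\mathbb C[[\hbar]]$. It is generated by $\operatorname{Sym}(\mathfrak h_S)[[\hbar]]$ and elements $E_i,F_i$, subject to the diagonal action, the relations
$$[E_i,F_j]=\delta_{ij}\frac{q^{h_i}-q^{-h_i}}{q-q^{-1}},$$
and the quantum Serre relations for the same pairs as in Section 2. We define $M_{\hbar,S}(\lambda)$, $R_{\hbar,S}(\lambda)$ and $L_{\hbar,S}(\lambda)$ as before, and similarly for any set of nodes.

We use the theorem of Etingof and Kazhdan [EK, Corollary 3.5, Theorem 4.2, Corollary 4.3], which holds for any symmetrizable matrix. It says that the weight spaces of the quantum Verma module and of its simple quotient are free of the same ranks as their classical counterparts. (In [EK] the algebra is defined through the radical of the Drinfeld pairing. The argument of [EK, Corollary 3.6] identifies it with ours, using (K1).) The submodule $R_{\hbar,S}(\lambda)$ is saturated, and its reduction lies in $R_S(\lambda)$. Hence:

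- **(K5)** The reduction of $R_{\hbar,S}(\lambda)$ modulo $\hbar$ is $R_S(\lambda)$. The same holds for any set of nodes.

We restrict to the cofinal family of meshes that contain an interior point of each edge they meet, whenever that edge has one. The following maps are those of [AS, §5.2]; see also [Li].

**Lemma 7.1.** *In the notation of Lemma 3.2, the formulas*
$$E_\gamma\mapsto E_\alpha E_\beta-q^{-1}E_\beta E_\alpha,\qquad F_\gamma\mapsto F_\beta F_\alpha-qF_\alpha F_\beta\tag{7.1}$$
*define a direct system of algebra homomorphisms.*

*Proof.* The relation for $[E_\gamma,F_\gamma]$ and the compatibility of successive subdivisions are standard identities in $U_q\mathfrak{sl}_3$ and $U_q\mathfrak{sl}_4$. Only the Serre relations between $\gamma$ and another node $j$ need an argument.

Since $\gamma$ is not a whole edge, $j$ is orthogonal to $\alpha$ or to $\beta$. Suppose that $(j|\beta)=0$; the other case is symmetric. Consider the twisted derivation
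$$\partial x=xE_\beta-q^{(\beta|\operatorname{wt}x)}E_\beta x .$$
It satisfies $\partial E_\alpha=E_\gamma$ and $\partial E_\gamma=\partial E_j=0$. On a monomial in $E_\alpha,E_j$ of degree $n$ in $E_\alpha$, the operator $\partial^n$ replaces each $E_\alpha$ by $E_\gamma$ and multiplies by a unit depending only on $n$. So the Serre relations for the pair $\alpha,j$ imply those for $\gamma,j$.

The same argument applies to the $F$'s, since $F_\gamma=-q(F_\alpha F_\beta-q^{-1}F_\beta F_\alpha)$. ∎

We take $U_\hbar\mathfrak g_X=\operatorname{colim}_SU_\hbar\mathfrak g_S$ as the continuum quantum group. Define $M_\hbar(\lambda)$, $R_\hbar(\lambda)$, $L_\hbar(\lambda)$ and $L_\hbar(\lambda)[S]$ as in Section 3.2. The analogue of (3.2) holds by definition.

### 7.2. Deformation of the simple modules

**Theorem 7.2.** *Let $X$ be any ordered graph and $\lambda$ any weight.*

1. *The module $L_\hbar(\lambda)$ is $\hbar$-torsion-free, $L_\hbar(\lambda)[\hbar^{-1}]$ is simple, and*
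$$L_\hbar(\lambda)/\hbar L_\hbar(\lambda)\cong L(\lambda).$$
2. *The module $M_\hbar(\lambda)[\hbar^{-1}]$ is simple if and only if $M(\lambda)$ is simple.*
3. *The character formulas of Theorems 4.1, 5.4 and 6.1 hold for the ranks of the weight spaces of $L_\hbar(\lambda)[S]$.*

*Proof.* Torsion-freeness and simplicity follow from the definition of $R_\hbar(\lambda)$, as in Section 3.2. Clearly $R_\hbar(\lambda)$ reduces into $R(\lambda)$. To prove (1), we lift the generators of Corollary 5.5.

If $\alpha$ is flat, the depth $\alpha$ does not occur in $L_{S'}(\lambda)$ for any mesh $S'$ containing its endpoints. By (K5), it does not occur in $L_{\hbar,S'}(\lambda)$ either. So $F_\alpha v\in R_\hbar(\lambda)$.

Next let $J=J(S,n)$ be attached to a tame subgraph. By (K5), $R_J(\lambda)$ is the reduction of $R_{\hbar,J}(\lambda)$. We claim that $R_{\hbar,J}(\lambda)\subset R_\hbar(\lambda)$. To see this, repeat the proof of Lemma 5.3 with Lusztig's operators in place of the $\Theta_j$.

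The generators of the inner nodes act locally nilpotently on $L_{\hbar,S''}(\lambda)$, because its weights are the classical ones. Lusztig's operators for these nodes are therefore defined, and they fix $v$. They conjugate the other generators by the formulas of [Lu, §37.1], whose verification uses local nilpotency only for the reflecting node. In Lusztig's notation, (7.1) reads
$$E_\gamma=T'_{\beta,-1}(E_\alpha)=T''_{\alpha,1}(E_\beta),\qquad F_\gamma=T'_{\beta,-1}(F_\alpha)=T''_{\alpha,1}(F_\beta).$$
Both families of operators satisfy $T_iT_j(E_i)=E_j$ and $T_iT_j(F_i)=F_j$ when $(i|j)=-1$ [Lu, §39.2].

Use the operators $T'_{\bullet,-1}$ in (5.3) for a left leg, and the operators $T''_{\bullet,1}$ for a right leg. The resulting product carries the generators of $J(S'\cup\{c\},n)$ to those of $J(S',n)$. This proves the claim, and hence (1).

For (2), if $R(\lambda)\ne0$, then $R_\hbar(\lambda)\ne0$ by (1). If $R(\lambda)=0$, then the saturated submodule $R_\hbar(\lambda)$ meets each weight space of each $M_{\hbar,S}(\lambda)$ in a direct summand with zero reduction. So it is zero.

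For (3), the submodule $R_\hbar(\lambda)\cap M_{\hbar,S}(\lambda)$ is saturated, and it reduces into $R(\lambda)\cap M_S(\lambda)$. The ranks agree with the classical dimensions as soon as generators of the latter space lift within $M_{\hbar,S}(\lambda)$.

- In the range of Theorem 5.4, we have just constructed such lifts.
- For dominant $\lambda$, the generators in (K4) lie in depths that occur in no $L_{S'}(\lambda)$, so all their lifts lie in $R_\hbar(\lambda)$.
- For Theorem 4.1, the kernel of $U(\mathfrak w_S^-)\otimes U(\mathfrak n_J^-)v\to L(\lambda)$ is generated by tame relations, and the same argument gives the formula whenever these lift within $M_{\hbar,S}(\lambda)$.

It remains to treat an arbitrary mesh in the last case. Choose homogeneous lifts in $U_\hbar\mathfrak g_S$ of a basis of $U(\mathfrak w_S^-)$, where $\mathfrak w_S^-=\mathfrak w^-\cap\mathfrak g_S$. By Nakayama's lemma, $L_\hbar(\lambda)[S]$ is the sum of the images of $U_\hbar(\mathfrak g_J)v$ under these lifts. The sum is direct. Indeed, suppose there is a non-trivial relation. Its components lie in the tame part of $L_\hbar(\lambda)$, which is saturated and reduces to $L^t$ by (1). They also lie in a single $L_\hbar(\lambda)[S']$ that embeds in $L_{\hbar,S''}(\lambda)$ in the given depths, for $S''$ large, so they are not infinitely divisible by $\hbar$. Dividing by the largest possible power of $\hbar$ and reducing, we obtain a non-trivial relation in $U(\mathfrak w^-)\otimes L^t$. This contradicts Theorem 4.1. ∎
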